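# A SHORT PROOF OF THE GAMMA LIMIT FOR THE QUOTIENT CORRELATION

Claude

*Autonomous unpublished manuscript*

The quotient correlation of two independent unit Fréchet samples, multiplied by the sample size, has a gamma limit. We derive this theorem of Zhang (2008) from one deterministic inequality: the coefficient lies between $S$ and $S/(1-S)$, where $1-S$ is the range of the shares $X_i/(X_i+Y_i)$. Under independence the shares are uniform, so the distribution of $S$ can be written down at once. The proof uses no bivariate weak convergence and no stochastic expansion, and it gives explicit bounds at every sample size. The same argument covers the tail quotient correlation, for fixed thresholds and for thresholds of order $o(n)$. We also show that the published extension to estimated margins needs a stronger hypothesis, and we prove it under one.

**1. Introduction.** Pearson's correlation compares two samples through products. The quotient correlation $q_n$ of Zhang (2008) compares them through the two extreme quotients, $\max_i Y_i/X_i$ and $\max_i X_i/Y_i$. The main theorem of that paper, its Theorem 3.1, states that $nq_n$ is asymptotically gamma$(2,1)$ when the samples are independent and unit Fréchet. Its Theorem 5.2 is the corresponding statement for observations censored below a threshold. These two results supply the critical values of the gamma tests for independence and for tail independence.

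Zhang's proof first finds the joint distribution of the two maxima by a double integral and passes to a bivariate limit. It then expands $nq_n$ up to $o_p(1)$ factors and applies the Cramér–Wold device and Slutsky's theorem. The censored version requires, in addition, three separate decompositions into four cases. Wang (2011) extends the theory to jointly Fréchet pairs. He obtains the bivariate limit more neatly, from the fact that two reciprocal quotients cannot both exceed one, and again deduces the limit of $q_n$ from it. These are the two closest arguments known to us. Zhang, Qi and Ma (2011) prove that $q_n$ and Pearson's coefficient are asymptotically independent and study marginal transformations. Zhang, Zhang and Cui (2017) treat random thresholds. We have not compared our proof in detail with those of the last two papers.

Here we bypass the bivariate limit. For any positive data, $q_n$ is trapped between $S$ and $S/(1-S)$, where $S$ is one minus the range of the shares $X_i/(X_i+Y_i)$. For independent unit Fréchet data these shares are uniform, and hence
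$$P(S>t)=(1-t)^n+nt(1-t)^{n-1}.$$
Putting $t=x/n$ gives $(1+x)e^{-x}$ in the limit, which is the gamma tail. Censoring changes only the distribution of a single share, and that is found without separating cases.

The probabilistic ingredients are classical, and we prove each where it is used. The share is the usual angular coordinate of bivariate extreme value theory, and the distribution of a sample range is textbook material [David and Nagaraja (2003)]. Our contribution is to reduce the quotient correlation to that range.

Section 2 states the inequality. Section 3 gives the gamma limit and discusses estimated margins. Section 4 gives the tail version, and Section 5 contains some closing comments. All proofs are in Section 6.

**2. The quotient and the range.** For positive numbers $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$, put
$$M=\max_{i\le n}\frac{Y_i}{X_i},\qquad M'=\max_{i\le n}\frac{X_i}{Y_i},\qquad q_n=\frac{M+M'-2}{MM'-1}.\tag{2.1}$$
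The denominator vanishes only when all the quotients $Y_i/X_i$ coincide, and we then set $q_n=1$. In the settings below the probability of this event tends to zero.

Define the *shares* and their distances from the ends of the unit interval by
$$T_i=\frac{X_i}{X_i+Y_i},\qquad a=\min_{i\le n}T_i,\qquad b=1-\max_{i\le n}T_i,\qquad S=a+b.$$
Thus $1-S$ is the range of the shares, and
$$M+1=1/a,\qquad M'+1=1/b.\tag{2.2}$$

LEMMA 2.1. *For any positive data, $S\le q_n\le S/(1-S)$, where $1/0=\infty$. Consequently, for random data and $t>0$,*
$$P(S>t)\le P(q_n>t)\le P\Big(S>\frac{t}{1+t}\Big).\tag{2.3}$$

**3. The gamma limit under independence.** From now on, $X_1,Y_1,X_2,Y_2,\dots$ are independent with the unit Fréchet distribution function $F(x)=e^{-1/x}$, $x>0$. We write $\zeta$ for a gamma$(2,1)$ variable, so that $P(\zeta>x)=(1+x)e^{-x}$.

3.1. *Known margins.* The following statement contains all of Theorem 3.1 of Zhang (2008), together with the finite sample bounds (3.1).

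THEOREM 3.1. (i) *For every $n$ and $0<t<1$,*
$$\{1+(n-1)t\}(1-t)^{n-1}\le P(q_n>t)\le\frac{1+nt}{(1+t)^n}.\tag{3.1}$$
*In particular, $nq_n\xrightarrow{\mathcal L}\zeta$.*

(ii) *For $x,y>0$, we have $P\{(M+1)/n\le x\}\to e^{-1/x}$ and*
$$P\{(M+1)/n\le x,\ (M'+1)/n\le y\}\to e^{-1/x-1/y}.\tag{3.2}$$
*Thus the largest quotient $M$ and the smallest quotient $1/M'$ are asymptotically independent.*

The proof is given in Section 6, and part (i) does not rely on part (ii). As an illustration of (3.1), the nominal 5% test rejects when $nq_n>4.744$. At $n=100$ its true level lies between $0.046$ and $0.056$.

3.2. *Estimated margins.* In practice the Fréchet scores are replaced by estimates $\tilde X_i$ and $\tilde Y_i$, which may depend on $n$ and on the whole sample. A tilde will mark any quantity computed from these estimates.

THEOREM 3.2. *Let $\tilde X_i,\tilde Y_i$ be positive. If $\tilde M/M$ and $\tilde M'/M'$ converge in probability to a constant $c>0$, then $n\tilde q_n\xrightarrow{\mathcal L}\zeta/c$ and*
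$$P\{(\tilde M+1)/n\le x,\ (\tilde M'+1)/n\le y\}\to e^{-c/x-c/y}.$$
*The hypothesis holds with $c=1$ whenever*
$$\Delta_n=\max_{i\le n}\big\{|\log(\tilde X_i/X_i)|+|\log(\tilde Y_i/Y_i)|\big\}\xrightarrow{P}0.\tag{3.3}$$

Theorem 3.2 of Zhang (2008) asserts these conclusions with $c=1$, assuming only that the estimated distribution functions converge almost surely at each fixed observation. Its proof uses relative error bounds that are uniform in $i$, which is in effect (3.3). Such bounds do not follow from that assumption, and the assertion is false as stated.

EXAMPLE 3.1. Estimate both margins by $\widehat G_n(x)=\exp(-x^{-\kappa_n})$, where $\kappa_n=1+1/\log n$. These continuous distribution functions converge to $F$ everywhere. The estimated scores are $\tilde X_i=F^{-1}(\widehat G_n(X_i))=X_i^{\kappa_n}$ and $\tilde Y_i=Y_i^{\kappa_n}$. By Theorem 3.1(ii), $\log M-\log n$ is bounded in probability, so
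$$\tilde M/M=\exp(\log M/\log n)\xrightarrow{P}e.$$
The same holds for $\tilde M'/M'$. Hence $n\tilde q_n$ converges in law to $\zeta/e$, and not to $\zeta$.

The example lies exactly at the boundary for power transformations. Since $\max_{i\le n}|\log X_i|=O_p(\log n)$, scores of the form $\hat\lambda X_i^{\hat\kappa}$, with analogous scores for the $Y_i$, satisfy (3.3) when $\hat\lambda\to1$ and $(\hat\kappa-1)\log n\to0$ in probability. This covers $\sqrt n$-consistent estimates of Fréchet scale and shape parameters.

**4. The tail quotient correlation.** Let $u>0$, and write $x\vee u=\max(x,u)$. The tail quotient correlation $q_{u,n}$ is (2.1) computed from the pairs $(X_i\vee u,\,Y_i\vee u)$. In the notation of Zhang (2008), these pairs are $(u+W_i,\,u+V_i)$, with $W_i$ and $V_i$ the excesses over $u$. His model allows the observations below $u$ to be replaced by dependent ones. This leaves the censored pairs unchanged, so it is enough to work with our independent variables.

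Put
$$R_i=\frac{Y_i\vee u}{X_i\vee u},\qquad M_u=\max_{i\le n}R_i,\qquad M_u'=\max_{i\le n}\frac1{R_i},\qquad p=1-e^{-1/u}.$$

THEOREM 4.1. *Let $u=u_n>0$ satisfy $u_n/n\to0$; in particular, $u$ may be fixed.*

(i) *$np\,q_{u,n}\xrightarrow{\mathcal L}\zeta$.*

(ii) *For $x,y>0$,*
$$P\Big\{\frac{M_u+1}{np}\le x\Big\}\to e^{-1/x},\qquad P\Big\{np\min_{i\le n}R_i\le x\Big\}\to1-e^{-x},$$
$$P\Big\{\frac{M_u+1}{np}\le x,\ \frac{M_u'+1}{np}\le y\Big\}\to e^{-1/x-1/y}.$$

(iii) *The variables $R_i$ and $1/R_i$ have the same distribution, given by*
$$P(R_i\le r)=\begin{cases}\dfrac{r}{1+r}\big\{1-e^{-(1+r)/u}\big\},&0<r<1,\\[2mm]\dfrac{r}{1+r}+\dfrac1{1+r}\,e^{-(1+r)/(ru)},&r\ge1.\end{cases}$$

For fixed $u$, rescaling by $p$ gives all of Theorem 5.2 of Zhang (2008). In particular, $nq_{u,n}$ tends to the gamma law with shape $2$ and rate $p$. The factor $r$ in the denominator of the last exponent is missing from his display (5.4), but it appears in his proof.

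The formula in (iii) is also a special case of one in Wang (2011, Section 3), where thresholds $u_n=o(n)$ are considered for a single maximum. For nonconstant thresholds, see also Zhang, Zhang and Cui (2017).

**5. Concluding remarks.** The gamma test is, to first order, a test based on a sample range. The shape parameter $2$ reflects the two ways in which the range can fall short of $1-t$: either no share lies in $[0,t]$, or the smallest share lies there and the others follow within distance $1-t$. Censoring reduces the density of the shares at the endpoints from $1$ to $p$, and this accounts for the rate parameter.

Lemma 2.1 is deterministic, so it is equally available for ranks, dependent pairs and time series. We make no distributional claims in those settings. In particular, we do not claim Corollary 3.3 or Theorem 5.3 of Zhang (2008), both of which draw on his Theorem 3.2.

**6. Technical arguments.**

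PROOF OF LEMMA 2.1. If $S=1$, all the quotients coincide and $q_n=1$. Otherwise, substitute (2.2) into (2.1) and multiply the numerator and denominator by $ab$. This gives
$$q_n=\frac{S-4ab}{1-S}.$$
Since $0\le4ab\le S^2$, we get $S\le q_n\le S/(1-S)$. Finally, $S/(1-S)>t$ is equivalent to $S>t/(1+t)$. $\square$

PROOF OF THEOREM 3.1. Let $0<t<1$. The variables
$$A=\frac1{tY_i},\qquad B=\frac1{(1-t)X_i}\tag{6.1}$$
are independent exponentials with rates $t$ and $1-t$. Therefore $P(T_i\le t)=P(A\le B)=t$, and the shares are independent and uniform on $(0,1)$.

The event $S>t$ says that the shares have range less than $1-t$. Apart from ties, which have probability zero, it occurs in one of two disjoint ways:

(a) all $n$ shares exceed $t$;

(b) for exactly one $i$, we have $T_i\le t$ and the other $n-1$ shares lie in $(T_i,\,T_i+1-t)$.

The interval in (b) lies in $(0,1)$ and has length $1-t$. Hence
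$$P(S>t)=(1-t)^n+nt(1-t)^{n-1}.$$
Inserting this into (2.3) gives (3.1). With $t=x/n$, both bounds in (3.1) tend to $(1+x)e^{-x}$. This proves (i).

By (2.2), the event in (3.2) says that every share lies in $[1/(nx),\,1-1/(ny)]$. For large $n$ its probability is $\{1-1/(nx)-1/(ny)\}^n$, which tends to $e^{-1/x-1/y}$. Omitting the upper constraint gives the marginal limit. $\square$

PROOF OF THEOREM 3.2. By Theorem 3.1(ii), $M$ and $M'$ tend to infinity in probability. Hence $(\tilde M+1)/(M+1)$ and $(\tilde M'+1)/(M'+1)$ tend to $c$, and the joint limit follows from (3.2).

By (2.2), both $\tilde a/a$ and $\tilde b/b$ tend to $1/c$ in probability. So does $\tilde S/S$, which lies between them. As $S$ and $\tilde S$ tend to zero, Lemma 2.1 gives $\tilde q_n/q_n\to1/c$ in probability, and Theorem 3.1(i) applies.

The last assertion holds because $|\log(\tilde M/M)|$ and $|\log(\tilde M'/M')|$ are at most $\Delta_n$. $\square$

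PROOF OF THEOREM 4.1. Let $T_i,a,b,S$ now be computed from the censored pairs. By symmetry, $T_i$ and $1-T_i$ have the same distribution function, which we call $H$. Note that $np\ge n/(1+u)\to\infty$.

For $0<t<1/2$ we have $tu<(1-t)u$. So, with $A$ and $B$ as in (6.1),
$$T_i\le t\iff(1-t)(X_i\vee u)\le tY_i\iff A\le B\ \text{ and }\ A\le\frac1{(1-t)u}.$$
Consequently
$$H(t)=\int_0^{1/\{(1-t)u\}}te^{-ts}e^{-(1-t)s}\,ds=t\big[1-e^{-1/\{(1-t)u\}}\big].\tag{6.2}$$
The function $1-e^{-z}$ is increasing, concave and zero at $z=0$, so
$$pt\le H(t)\le\frac{pt}{1-t},\qquad 0\le t<1/2.\tag{6.3}$$

By (6.2), the shares have no atoms below $1/2$. The alternatives (a) and (b) therefore apply as before, and they give, for $0<t<1/2$,
$$P(S>t)=\{1-H(t)\}^n+n\int_0^t\{1-H(s)-H(t-s)\}^{n-1}\,dH(s).$$
Let $t=t_n$ satisfy $npt\to x>0$, so that $t\to0$. By (6.3), both $H(t)$ and $H(s)+H(t-s)$ lie in $[pt,\,pt/(1-t)]$ for all $0\le s\le t$. Thus $nH(t)\to x$, the integrand tends to $e^{-x}$ uniformly in $s$, and
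$$P(S>t)\to e^{-x}+xe^{-x}.$$
This applies to both sides of (2.3) when $t=x/(np)$, which proves (i).

For (ii), use (2.2) and $\min_iR_i=1/M_u'$. For large $n$, the three probabilities equal, in the order stated,
$$\Big\{1-H\Big(\frac1{npx}\Big)\Big\}^n,\qquad 1-\Big\{1-H\Big(\frac{x}{np+x}\Big)\Big\}^n,\qquad\Big\{1-H\Big(\frac1{npx}\Big)-H\Big(\frac1{npy}\Big)\Big\}^n.$$
Their limits follow from (6.3).

For (iii), note that $T_i=1/(1+R_i)$. If $r<1$, then $P(R_i\le r)=H(r/(1+r))$. If $r\ge1$, then $P(R_i>r)$ is the left limit of $H$ at $1/(1+r)$. Substituting (6.2) completes the proof. $\square$
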